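# Matroids, matroid quotients and flag matroids as conditional independence models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that loopless matroids are the semigraphoids satisfying one further rule, (MCI). We show that only the three-element instances of (MCI) are needed, apart from one obstruction of each size. This determines all excluded minors. We then extend Chen's theorem to flag matroids with $k$ constituents, and prove that a finite system of inference rules exists exactly when $k\le2$. For matroid quotients ($k=2$) we give the rules. Finally, we allow coefficients in any tract, which supplies an axiom missing from Chen's description of oriented matroids.

## 1. Introduction

### Definitions

Let $E$ be a set of size $n$. Juxtaposition denotes disjoint union. A *CI-structure* $G$ is a set of *elementary statements* $(ij|K)$, where $ijK\subseteq E$ and $ij$ is unordered. We write $i\perp j|K$ if $(ij|K)\in G$. Otherwise we write $i\not\perp j|K$ and call the statement a *dependence*.

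For disjoint $A,B,C$, the *general statement* $A\perp B|C$ means that $i\perp j|K$ whenever $i\in A$, $j\in B$ and $C\subseteq K\subseteq ABC-ij$.

The *minor* $(G/C)|S$ is the structure on $S\subseteq E-C$ in which $(ij|K)$ holds iff $(ij|KC)\in G$. The *dual* $G^*$ consists of the statements $(ij|E-ijK)$ with $(ij|K)\in G$.

A matroid $M$ defines a structure $[[M]]$ by
$$i\not\perp j|K\iff i\in\operatorname{cl}(jK)\setminus\operatorname{cl}(K).$$
This construction commutes with minors and duality [Ma].

A *$k$-flag* is a sequence $(M_1,\dots,M_k)$ of matroids on $E$, repetitions allowed, in which each $M_{a+1}$ is a quotient of $M_a$. That is, $\operatorname{cl}_{M_a}(K)\subseteq\operatorname{cl}_{M_{a+1}}(K)$ for all $K$. Its CI-structure is $\bigcap_a[[M_a]]$, which encodes the normal fan of the flag matroid polytope (see [MPSSW]). Let $\mathcal F_k$ be the class of these structures, and let $\mathcal F_\infty=\bigcup_k\mathcal F_k$.

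### Previous results

Chen [C, Theorem 1] proved that $G=[[M]]$ for a unique loopless matroid $M$ iff $G$ satisfies

- **(SG)** $i\perp j|K$ and $i\perp l|jK$ imply $i\perp l|K$ and $i\perp j|lK$;
- **(MCI)** $i\not\perp j|K$ implies $i\perp l|jKL$.

Structures satisfying (SG) are *semigraphoids*. Chen also stated that $\mathcal F_1$ has infinitely many excluded minors, and gave axioms for oriented matroids [C, Theorems 4 and 6]. The thesis [C2] treats analogues for other root systems.

For flag matroids, the rank functions have been characterized by Bonin and Chun [BC]; see also Vaduthala [V]. Those results take numerical ranks as given, whereas a CI-structure records only which submodular inequalities are tight. Manecke and Sanyal [MS] give a linear programming test for a fan to be the normal fan of an inscribed polytope, and classify the inscribed nestohedra. I know of no earlier inference rules characterizing $\mathcal F_k$ for any $k\ge2$.

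### New results

Let **(MCI$_0$)** be the case $L=\emptyset$ of (MCI). Let $R_m$ be the structure on an $m$-set $S$ whose dependences are all $(ij|\emptyset)$ and all $(ij|S-ij)$. It encodes the normal fan of the root polytope $\operatorname{conv}\{e_i-e_j:i,j\in S\}$.

**Theorem 1.** *A CI-structure is $[[M]]$ for a loopless matroid $M$, necessarily unique, iff it satisfies (SG) and (MCI$_0$) and has no minor $R_m$ with $m\ge4$. Up to isomorphism, the excluded minors of $\mathcal F_1$ are sixteen structures on three elements and $R_4,R_5,R_6,\dots$*

In the next theorem, the only disjointness assumed is that needed for each statement to make sense. In particular $l=i$ is allowed.

**Theorem 2.** *$G\in\mathcal F_2$ iff $G$ is a semigraphoid and both $G$ and $G^*$ satisfy the following rules. Whenever $i\not\perp A|C$ and $i\not\perp B|AC$:*

- **(Q1)** $i\perp D|ABC$;
- **(Q2)** $i\perp K|C$ *and* $i\not\perp j|KC$ *imply* $j\perp K|C$;
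- **(Q3)** $i\perp K|C$, $\ i\not\perp j|KC$, $\ j\perp L|C$ *and* $j\not\perp l|LC$ *imply* $l\perp L|C$.

*If $G\in\mathcal F_2\setminus\mathcal F_1$ is connected, then it comes from exactly one $2$-flag.*

Here $i$ and $j$ are *neighbours* if $i\not\perp j|K$ for some $K$, and "connected" refers to the graph of neighbours.

For general $k$, call $(i,K)$ with $i\notin K$ a *position*. A *walk* is a sequence of steps between positions, permitted as follows.

- If $i\perp j|K$, the step $(i,K)\leftrightarrow(i,jK)$ is permitted.
- If $i\not\perp j|K$, the steps $(i,K)\leftrightarrow(j,K)$ and $(i,jK)\leftrightarrow(j,iK)$ are permitted. So is the one-way step $(i,K)\to(i,jK)$, called a *descent*.

A *clause of length $c$* is a disjunction of $c$ statements or negated statements. Forbidding a walk is a clause, and so is each instance of an inference rule with one conclusion. Let $e_k(n)$ be the least $c$ such that $\mathcal F_k$ is defined on an $n$-set by clauses of length at most $c$ in elementary statements. Define $g_k(n)\le e_k(n)$ in the same way using general statements.

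**Theorem 3.** *Let $1\le k\le\infty$.*

*(a) $G\in\mathcal F_k$ iff no walk with at most $2n^2+n$ steps has more than $k$ descents or is closed and contains a descent. Hence $e_k(n)\le 2n^2+n$.*

*(b) If $k\ge2$ and $n\ge5$, then $e_k(n)\ge(n-2)/3$.*

*(c) If $k\ge3$ and $n\ge6$, then $g_k(n)\ge(n-3)/2$.*

This settles how far an axiomatization of Chen's kind extends to flags:

| Clause length needed | $k=1$ | $k=2$ | $3\le k\le\infty$ |
|---|---|---|---|
| elementary statements | $\le3$ (Chen) | unbounded | unbounded |
| general statements | $\le3$ (Chen) | $\le7$ | unbounded |

Theorem 4, stated in Section 6, extends Theorem 1 to matroids with coefficients. Standard matroid facts are used as in [O].

## 2. Level functions

A *level function* for $G$ is an integer-valued function $f$ on positions such that

- **(L1)** $i\perp j|K$ implies $f(i,K)=f(i,jK)$;
- **(L2)** $i\not\perp j|K$ implies $f(i,K)=f(j,K)>f(i,jK)=f(j,iK)$.

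Then $f(i,\cdot)$ is nonincreasing, and
$$i\perp A|C\iff f(i,C)=f(i,AC).\tag{1}$$
In particular $G$ is a semigraphoid. The following lemma is a CI form of the local description of sums of rank functions of flags in [BC].

**Lemma 5.** *The $k$-flags with structure $G$ correspond bijectively to the level functions for $G$ with values in $\{0,\dots,k\}$, by the rule*
$$i\notin\operatorname{cl}_{M_a}(K)\iff f(i,K)\ge a.$$

*Proof.* Given a flag with rank functions $r_a$, put $\delta_a(i,K)=r_a(iK)-r_a(K)$ and $f=\sum_a\delta_a$. The quotient condition says $\delta_1\ge\dots\ge\delta_k$, so $\delta_a$ is the indicator of $f\ge a$. The identities
$$\delta_a(i,K)+\delta_a(j,iK)=\delta_a(j,K)+\delta_a(i,jK)\qquad(1\le a\le k)\tag{2}$$
say exactly that $\{f(i,K),f(j,iK)\}=\{f(j,K),f(i,jK)\}$ as multisets.

Condition (L1) is clear. If $i\not\perp j|K$ in $M_a$, then $f(i,K)$ and $f(j,K)$ are at least $a$, while $f(i,jK)$ and $f(j,iK)$ are less than $a$. So the multiset equality gives (L2).

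Conversely, (L1) and (L2) imply the multiset equality. Hence the indicators $\delta_a$ of $f\ge a$ satisfy (2), and are the increments of set functions $r_a$ with $r_a(\emptyset)=0$. These increments lie in $\{0,1\}$ and are nonincreasing in both $K$ and $a$. Thus the $r_a$ are the rank functions of a flag. Its structure is $G$ by (1). ∎

## 3. Proof of Theorem 1

**Three elements.** Suppose $|E|=3$ and $G$ satisfies (SG) and (MCI$_0$). Let $P$ be the set of pairs that are dependent given $\emptyset$, and $Q$ the set of pairs that are dependent given the third element.

By (MCI$_0$), if $P$ and $Q$ are both nonempty then $P=Q$ is a single pair. If one of them is empty, then (SG) forces the other to be empty or to contain all three pairs. So $G$ is the structure of one of
$$U_{3,3},\qquad U_{1,2}\oplus U_{1,1},\qquad U_{1,3},\qquad U_{2,3}.\tag{3}$$

**Necessity.** By Lemma 5 and (1), a matroid satisfies (SG) and (MCI). The structure $R_m$ violates (MCI), and $\mathcal F_1$ is closed under minors.

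**Sufficiency.** We use induction on $n$; the cases $n\le3$ are clear from (3). Let $n\ge4$.

Put $d(ij|K)=1$ for dependences and $d(ij|K)=0$ otherwise. Every three-element minor appears in (3), so by inspection
$$d(ij|K)+d(il|jK)=d(il|K)+d(ij|lK).$$
Hence there are functions $u_i$ on the subsets of $E-i$ with $u_i(\emptyset)=0$ and $u_i(jK)-u_i(K)=d(ij|K)$.

Suppose $u_i(E-i)\ge2$ for some $i$. For each $j\ne i$, the minors $G\backslash j$ and $G/j$ lie in $\mathcal F_1$ by induction. Therefore
$$u_i(E-ij)\le1,\qquad u_i(E-i)-u_i(j)\le1.$$
Since $u_i$ is monotone with increments at most $1$, it follows that $u_i(E-i)=2$ and that $u_i(K)=1$ for $\emptyset\ne K\subsetneq E-i$. So the dependences $(ij|K)$ involving $i$ are exactly those of $R_n$.

Apply (3) to $G|ijl$ and to $G/(E-ijl)$. It shows that all $(jl|\emptyset)$ and all $(jl|E-jl)$ are dependences. Thus $u_j(E-j)\ge2$ for every $j$, and the preceding paragraph gives $G=R_n$. This is excluded.

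Hence $u_i\le1$ for all $i$, and $f(i,K)=1-u_i(K)$ is a level function. It is the only $\{0,1\}$-valued one with $f(i,\emptyset)=1$ for all $i$. Lemma 5 gives a unique loopless matroid.

**The list.** Deleting an element of $R_m$ gives $[[U_{1,m-1}]]$, and contracting one gives $[[U_{m-2,m-1}]]$. So $R_m$ is an excluded minor. On three elements, each pair is in one of four states, giving $\binom63=20$ isomorphism classes. Four of them appear in (3), leaving sixteen. ∎

*Remark.* The structures $\mathcal G_m$ proposed in the proof of [C, Theorem 4] are not excluded minors. Their restriction to $\{1,2,3\}$ has the single dependence $(12|\emptyset)$ and violates (SG). Theorem 1 shows that the statement of [C, Theorem 4] is nevertheless true.

## 4. Proof of Theorem 2

We need a matroid lemma. Its proof is the usual uncrossing argument from matroid connectivity theory.

**Lemma 6.** *Let $N$ be a matroid on $S$ with $|S|\ge3$. Suppose $j\not\perp x|K$ holds in $N$ for exactly one set $K$. Then there is $e\in S-jx$ such that either $je$ is a circuit and $e\notin K$, or $je$ is a cocircuit and $e\in K$.*

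*Proof.* Two elements are neighbours in $[[N]]$ iff they lie in a common circuit, that is, in the same component. Let
$$\lambda(X)=r(X)+r(S-X)-r(S)=r(X)+r^*(X)-|X|.$$
Then $\lambda(X)\ge1$ whenever $j\in X$ and $x\notin X$. By submodularity, the family $\mathcal L$ of such sets with $\lambda(X)=1$ is closed under intersection.

Let $e\in S-jx$. By uniqueness of $K$, the elements $j$ and $x$ lie in different components of $N\backslash e$ or of $N/e$. Let $X_e$ be the component of $j$ in that minor. Restoring $e$ to either side of a separation raises $\lambda$ by at most one, so both $X_e$ and $X_e\cup e$ belong to $\mathcal L$.

Choose $Y$ minimal in $\mathcal L\setminus\{\{j\}\}$, and choose $e\in Y-j$. Minimality gives $Y\cap X_e=\{j\}$. Hence $je=Y\cap(X_e\cup e)\in\mathcal L$, so $je$ is dependent or codependent.

The element $j$ is neither a loop nor a coloop, since it has a neighbour. Neither is $e$, by uniqueness of $K$. So $je$ is a circuit or a cocircuit. In the first case $e\notin K$, since $j\notin\operatorname{cl}(K)$. In the second case $e\in K$, since $j\in\operatorname{cl}(xK)$. ∎

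### Necessity

Let $f$ be a level function with values in $\{0,1,2\}$. By (1), the common premise forces $f(i,C)=2$ and $f(i,ABC)=0$. This gives (Q1).

In (Q2) we get $f(j,KC)=f(i,KC)=2$. Hence $f(j,C)=2$ and $j\perp K|C$. In (Q3) we then get $f(l,LC)=f(j,LC)=2$, so $l\perp L|C$.

Finally, $(i,K)\mapsto2-f(i,E-iK)$ is a level function for $G^*$, so $G^*$ satisfies the rules too.

### Sufficiency

The hypotheses are preserved by minors and duality. By induction on $n$, we may assume that every proper minor of $G$ lies in $\mathcal F_2$.

By (SG), the condition "$i\perp a_t|Ca_1\cdots a_{t-1}$ for all $t$" is invariant under adjacent transpositions of the $a_t$. So $i\perp A|C$ can be tested along any one ordering of $A$. This gives the chain rule
$$i\perp AB|C\iff i\perp A|C\ \text{ and }\ i\perp B|AC.$$

**Step 1: wide and narrow elements.** Call $(i,K)$ *initial* if $i\perp K|\emptyset$, and *terminal* if $i\perp(E-iK)|K$. The position $(i,K)$ is terminal in $G$ iff $(i,E-iK)$ is initial in $G^*$. The chain rule has these consequences:

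- If $i\perp j|K$, then $(i,K)$ is initial iff $(i,jK)$ is, and likewise for terminal.
- If $i\not\perp j|K$, then $(i,K)$ is not terminal and $(i,jK)$ is not initial.
- If $i$ has a neighbour, then no position $(i,K)$ is both initial and terminal.

An element $i$ with a neighbour is *wide* if some $(i,K)$ is neither initial nor terminal, and *narrow* otherwise. A wide element satisfies the common premise of the rules with $C=\emptyset$, in both $G$ and $G^*$.

For wide $i$, put $f(i,K)=2$ on initial positions, $0$ on terminal positions, and $1$ on the others. Then (L1) holds for $i$.

Define the *type* of a dependence $i\not\perp j|K$, with $i$ wide, to be $(f(i,K),f(i,jK))$. The first entry is at least $1$ and the second is at most $1$. Rule (Q1) with $(A,B,C,D)=(K,j,\emptyset,E-ijK)$ excludes $(1,1)$. So the type is $(2,1)$, $(2,0)$ or $(1,0)$.

If $j$ is also wide, then (Q2) for $G$ shows $f(i,K)=f(j,K)$, and (Q2) for $G^*$ shows $f(i,jK)=f(j,iK)$. Thus (L2) holds between wide elements.

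If $j$ is narrow, then for every dependence $j\not\perp l|L$ the position $(j,L)$ is initial and $(j,lL)$ is terminal. So (Q3) for $G$ and $G^*$ gives:

> **(∗)** All dependences between a given narrow element and wide elements have the same type.

This step applies equally to every minor of $G$.

**Step 2: two neighbours of a narrow element interact.** Let $j$ be narrow. Put $p(K)=0$ if $(j,K)$ is initial and $p(K)=1$ if it is terminal. Then $p$ is monotone, and $j\not\perp e|K$ iff $p(K)\ne p(eK)$.

Let $x\ne y$ be neighbours of $j$. For $K\subseteq E-jxy$, regard $p_K(X)=p(KX)$, $X\subseteq xy$, as a Boolean function of the variables $x$ and $y$.

*Claim. Some $p_K$ equals $x\vee y$ or $x\wedge y$.*

Suppose not. Then every $p_K$ is $0$, $1$, $x$ or $y$, and both $x$ and $y$ occur. Choose $K_1,K_2$ with $p_{K_1}=x$, $p_{K_2}=y$ and $|K_1\triangle K_2|$ minimal.

Contract $K_1\cap K_2$ and restrict to $jxy\cup(K_1\triangle K_2)$. In the resulting minor $H$, the element $j$ is still narrow, with the corresponding restriction of $p$. We work in $H$, keeping the same notation. Now $K_1$ and $K_2$ partition $E-jxy$. By minimality they are the only sets with $p_K=x$ and $p_K=y$, respectively. By monotonicity both are nonempty.

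By induction, $H\backslash y$ has a level function $g$ with values in $\{0,1,2\}$. By (1), $g(j,\cdot)$ takes one value where $p=0$ and a smaller value where $p=1$. So some constituent $N$ of the corresponding flag satisfies
$$j\in\operatorname{cl}_N(K)\iff p(K)=1.$$
Every dependence of $N$ is a dependence of $H\backslash y$. In the same way there is a matroid $N'$, whose dependences are dependences of $H/x$, with
$$j\in\operatorname{cl}_{N'}(K)\iff p(xK)=1.$$

In $N$ we have $j\not\perp x|K$ only for $K=K_1$. Take $e$ from Lemma 6. If $je$ is a circuit and $e\in K_2$, then $p(K_2)=1$, contradicting $p_{K_2}=y$. So $je$ is a cocircuit and $e\in K_1$.

Put $K=K_1K_2-e$. Then $p(K)=0$, because $K$ avoids the cocircuit $je$. Also $p_K\ge p_{K_2}=y$. Thus $p_K=y$, so $K=K_2$ and $|K_1|=1$. By symmetry $|K_2|=1$.

Write $K_1=\{a\}$ and $K_2=\{b\}$. The minimal sets with $p=1$ are then $xa$, $ab$ and $by$. (This is the path appearing in Seymour's characterization of matroid ports [Se].) We read off two dependences of $H$.

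- The matroid $N$ on $jabx$ has circuits $jax$ and $jab$, so it has rank two and no loops. Since $j\notin\operatorname{cl}_N(bx)$, the elements $b$ and $x$ are parallel. Hence $b\not\perp x|\emptyset$ in $H$.
- The matroid $N'$ has circuits $ja$ and $jby$. So $b\in\operatorname{cl}_{N'}(jay)\setminus\operatorname{cl}_{N'}(ja)$. Hence $b\not\perp y|jax$ in $H$.

From $p$ we also have $b\not\perp j|a$ and $b\not\perp j|xy$. The position $(b,ja)$ is therefore neither initial nor terminal. So $b$ is wide, and $b\not\perp j|a$ has type $(2,1)$. But $(b,xy)$ is not initial, so $b\not\perp j|xy$ has type $(1,0)$. This contradicts (∗) in $H$ and proves the claim.

**Step 3: completing the level function.** We return to $G$. For narrow $j$, let $\tau(j)$ be the type in (∗). If $j$ has no wide neighbour, put $\tau(j)=(1,0)$.

We show that narrow neighbours $j$ and $x$ have $\tau(j)=\tau(x)$. This is clear if neither has a wide neighbour. Otherwise, say $y$ is a wide neighbour of $j$, and take $K$ from the claim. Duality exchanges the two cases of the claim and replaces each type $(s,t)$ by $(2-t,2-s)$. So we may assume $p_K=x\vee y$.

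Then $j\not\perp x|K$, $\ j\not\perp y|K$ and $j\perp y|xK$. Since $x$ is narrow, $(x,jK)$ is terminal, so $x\perp y|jK$. Therefore
$$f(y,xK)=f(y,jxK)=f(y,jK)<f(y,K).$$
Thus $y\not\perp x|K$, and this dependence has the same type as $y\not\perp j|K$. Hence $\tau(x)=\tau(j)$.

For narrow $j$, let $f(j,\cdot)$ be the first entry of $\tau(j)$ on initial positions and the second entry on terminal positions. Put $f=0$ for elements without neighbours. Now (L1) and (L2) hold everywhere, so $G\in\mathcal F_2$ by Lemma 5.

### Uniqueness

If $G\notin\mathcal F_1$, some element is wide, since otherwise the function just constructed is $\{0,1\}$-valued. By (1), every $\{0,1,2\}$-valued level function agrees with $f$ on wide elements. On a narrow element it takes exactly two values, and (L2) determines these from any neighbour. So the level function is unique when $G$ is connected. ∎

## 5. Proof of Theorem 3

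### Part (a)

Necessity follows from Lemma 5. For sufficiency we transport positions to a fixed ordering. This is a discrete form of the reflection game of [MS].

An ordering $\pi$ of $E$ determines $n$ positions $(\pi_t,\{\pi_1,\dots,\pi_{t-1}\})$. Swapping adjacent elements $i,j$ preceded by the set $K$ replaces $(i,K),(j,iK)$ by $(j,K),(i,jK)$ and changes no other position. Whether or not $i\perp j|K$, each old position is joined to a new one by a reversible step.

Fix a base ordering. Odd–even transposition sort takes any ordering to it in $n$ rounds of disjoint adjacent swaps [K, §5.3.4]. So each position $v$ is joined by at most $n$ reversible steps to one of the $n$ base positions, say $\beta(v)$.

Form a digraph on the base positions with an arc $\beta(v)\to\beta(w)$ for every permitted step $v\to w$. Give the arc weight $1$ if the step is a descent, and weight $0$ otherwise. Each arc expands to a walk of at most $2n+1$ steps, whose number of descents is the weight.

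Simple paths and cycles have at most $n$ arcs. By hypothesis, therefore, all cycles have weight $0$ and all paths have weight at most $k$. Let $f(v)$ be the largest weight of a directed walk starting at $\beta(v)$. Then $f$ is a level function with values between $0$ and $\min(k,n)$, and Lemma 5 applies. ∎

For (b) and (c) we use the following observation. Suppose $G\notin\mathcal F_k$, but on every set of fewer than $c$ statements $G$ agrees with some member of $\mathcal F_k$. Then every clause that is valid in $\mathcal F_k$ and violated by $G$ has length at least $c$.

### Part (b)

Write $E=Sxy$ with $|S|=n-2\ge3$. For a statement $(ab|K)$, put $K'=E-abK$. Define $G$ by declaring $a\not\perp b|K$ exactly in the following cases:

1. $a,b\in S$, and $K$ or $K'$ is empty;
2. one of $K,K'$ is $\{x\}$ or $\{y\}$;
3. $ab=xy$, and both $K$ and $K'$ are nonempty.

Suppose $G$ has a level function $f$, and let $a\in S$. We have $a\perp y|\emptyset$, $\ a\not\perp x|y$, $\ x\perp y|\emptyset$, $\ x\perp(S-a)|\emptyset$ and $x\not\perp a|S-a$. Hence
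$$f(a,\emptyset)=f(a,y)=f(x,y)=f(x,\emptyset)=f(x,S-a)=f(a,S-a).$$
This contradicts $a\not\perp b|\emptyset$ for $b\in S-a$. So $G\notin\mathcal F_\infty$.

For $z\in S$, let $M_z$ be the loopless rank-two matroid with parallel classes $\{x\},\{y\},\{z\},S-z$. The circuits of $M_z^*$ are the complements of these classes, and each is a union of circuits of $M_z$. So $M_z$ is a quotient of $M_z^*$ [O, §7.3], and
$$G_z=[[M_z^*]]\cap[[M_z]]\in\mathcal F_2.$$

In $M_z$, we have $a\not\perp b|K$ iff either $K=\emptyset$ and $a,b\in S-z$, or $K$ is a nonempty subset of a class containing neither $a$ nor $b$. For $M_z^*$, replace $K$ by $K'$. Comparing with cases 1–3, we see that $G_z$ and $G$ agree on $(ab|K)$ whenever
$$z\notin ab,\qquad K\ne\{z\},\qquad K'\ne\{z\}.$$
For case 3, note that $K$ and $K'$ partition $S$, so exactly one of them avoids $z$.

Since $|K|+|K'|\ge3$, each statement rules out at most three values of $z$. So on any set of fewer than $(n-2)/3$ elementary statements, $G$ agrees with some $G_z$. ∎

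### Part (c)

We use a cyclic construction, in the spirit of Studený [St]. Let $m\ge3$ be the largest odd integer with $2m\le n$; then $m\ge(n-3)/2$. Choose disjoint two-element sets $Z_1,\dots,Z_m$, with indices taken modulo $m$.

Define $M_t$ on $Z_tZ_{t+1}$ as follows, with all other elements of $E$ as loops:

- for odd $t<m$, take $U_{1,4}$;
- for even $t$, take $U_{3,4}$;
- for $t=m$, take the rank-two matroid whose parallel classes are $Z_m$ and the two singletons of $Z_1$.

Put $G=\bigcap_t[[M_t]]$.

Each $Z_t$ is a circuit in one of $M_{t-1},M_t$, called its *upper* matroid. It is a cocircuit in the other, called its *lower* matroid. For $z\in Z_t$, let $\delta^+(z,K)$ and $\delta^-(z,K)$ be the rank increments in the upper and lower matroid. If $K$ contains the partner of $z$ in $Z_t$, then $\delta^+=0$; otherwise $\delta^-=1$. Hence $\delta^+\le\delta^-$.

Put $\psi=\delta^++\delta^-$. Then $z\perp A|C$ holds in $G$ iff $\psi(z,C)=\psi(z,AC)$. A dependence $z\not\perp w|K$ with $w\notin Z_t$ belongs to exactly one of the matroids, and
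$$(\psi(z,K),\psi(z,wK))=\begin{cases}(2,1)&\text{if it belongs to the upper matroid of }Z_t,\\(1,0)&\text{if it belongs to the lower matroid of }Z_t.\end{cases}\tag{4}$$

**$G$ has no level function.** Suppose $f$ is one, and fix $z_t\in Z_t$ for each $t$. Let $P$ be the other pair of nonloops in the upper matroid of $Z_t$. The set $P$ spans the upper matroid and consists of loops of the lower one. So $\psi(z_t,K)=1$ implies
$$\psi(z_t,K\cup P)=\psi(z_t,P)=1.$$
By (1), $f(z_t,\cdot)$ therefore has a constant value $\mu_t$ on the sets where $\psi(z_t,\cdot)=1$.

Each $M_t$ has a dependence between $z_t$ and $z_{t+1}$. For $t<m$, the matroid $M_t$ is upper for both of its pairs or lower for both. So (4) and (L2) give $\mu_t=\mu_{t+1}$. But $M_m$ is upper for $Z_m$ and lower for $Z_1$, which gives $\mu_m<\mu_1$. This is a contradiction.

**Each $G_s=\bigcap_{t\ne s}[[M_t]]$ lies in $\mathcal F_3$.** Label the remaining matroids as follows.

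- For $t<s$, put $\ell_t=3$ if $t$ is odd and $\ell_t=2$ if $t$ is even.
- For $t>s$, put $\ell_t=2$ if $t$ is odd and $\ell_t=1$ if $t$ is even.

Whenever both matroids of a pair remain, the upper label exceeds the lower label by one.

For $z$ in one of the pairs, let $\ell$ be the least label of a remaining matroid in which $z$ is a nonloop. Put
$$f(z,K)=\ell-1+\sum_{t\ne s}\bigl(r_{M_t}(zK)-r_{M_t}(K)\bigr).$$
Put $f=0$ for all other elements. The values lie in $\{0,1,2,3\}$, and (L1) and the inequality in (L2) are clear.

Consider a dependence $z\not\perp w|K$ of $G_s$. If $z$ and $w$ form one of the pairs, exchanging them is an automorphism of every $M_t$, which gives the equalities in (L2). Otherwise the dependence belongs to a single $M_t$. By (4) and the choice of labels, both $f(z,\cdot)$ and $f(w,\cdot)$ then drop from $\ell_t$ to $\ell_t-1$. So $f$ is a level function.

**Conclusion.** Take fewer than $m$ general statements. For each one that fails in $G$, choose a matroid $M_t$ in which it fails. Some $M_s$ is not chosen, and $G_s$ agrees with $G$ on all these statements. Hence $g_k(n)\ge m$ for $k\ge3$. ∎

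## 6. Coefficients and oriented matroids

We recall the definitions of Baker and Bowler [BB]. A *tract* $F=F^\times\cup\{0\}$ consists of an abelian group $F^\times$ and an $F^\times$-stable set $N_F\subseteq\mathbb N[F^\times]$. One requires $0\in N_F$, $1\notin N_F$, and that there is a unique element $-1\in F^\times$ with $1+(-1)\in N_F$. It follows that $(-1)^2=1$, and that for units $x,y$ we have $x+y\in N_F$ iff $y=-x$.

A *weak $F$-matroid* is an alternating function $\varphi:E^r\to F$, taken up to a scalar, whose support is the set of ordered bases of a matroid $M$, and which satisfies
$$\varphi(Jab)\varphi(Jcd)-\varphi(Jac)\varphi(Jbd)+\varphi(Jad)\varphi(Jbc)\in N_F\tag{5}$$
for all $(r-2)$-tuples $J$ and all $a,b,c,d$. Oriented matroids, valuated matroids and linear subspaces are special cases.

An *$F$-valued CI-structure* assigns a value $\sigma(ij|K)\in F$ to each statement with $ij$ now ordered. We require that $\sigma(ij|K)$ and $\sigma(ji|K)$ are both zero or are mutually inverse.

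Given $\varphi$, let $\sigma_\varphi$ vanish on $[[M]]$. On dependences put
$$\sigma_\varphi(ij|K)=-\varphi(B,j,A)/\varphi(B,i,A),\tag{6}$$
where $B$ is a basis of $K$ and $A$ is a basis of $M/ijK$.

**Theorem 4.** *The map $\varphi\mapsto\sigma_\varphi$ is a well-defined bijection from loopless weak $F$-matroids to the $F$-valued CI-structures with the following properties. The zero set satisfies the conditions of Theorem 1, and each rule below holds whenever all values in it are nonzero:*

- **(F1)** $\sigma(ij|K)=\sigma(ij|lK)$;
- **(F2)** $\sigma(ij|K)\,\sigma(jl|K)\,\sigma(li|K)=-1$;
- **(F3)** $\sigma(ij|lK)\,\sigma(jl|iK)\,\sigma(li|jK)=1$;
- **(F4)** $\sigma(cb|aK)\,\sigma(bc|dK)+\sigma(cd|aK)\,\sigma(dc|bK)-1\in N_F$.

These rules are CI counterparts of known relations among ratios of adjacent bases of a given matroid. See the Tutte group of Dress and Wenzel [DW] and Pendavingh's quasi-Plücker coordinates over hyperfields [P]. We give a direct proof.

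*Proof.* By Theorem 1 we may fix the loopless matroid $M$. Call an alternating function supported on its bases *admissible* if it satisfies the instances of (5) that have a zero term.

Instances with repeated entries hold by alternation, and basis exchange rules out exactly one nonzero term. So admissibility says
$$\varphi(Jac)/\varphi(Jbc)=\varphi(Jad)/\varphi(Jbd)\tag{7}$$
whenever these four values are nonzero and $Jab$ or $Jcd$ is not a basis. By symmetry it suffices to check this when $Jab$ is not a basis. By (7), a single basis exchange in $A$ or in $B$ does not change (6). Hence $\sigma_\varphi$ is well defined for admissible $\varphi$.

*Functions on orderings.* Let $\sigma$ have zero set $[[M]]$. Put
$$t(ij|K)=\begin{cases}-\sigma(ij|K)&\text{if }i\not\perp j|K,\\-1&\text{if }r(ijK)=r(K)+2,\\1&\text{otherwise.}\end{cases}$$
Call a function $\Phi$ from orderings of $E$ to $F^\times$ *compatible* if replacing adjacent $i,j$ by $j,i$, after the initial set $K$, always multiplies $\Phi$ by $t(ij|K)$.

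Use the Coxeter presentation of the symmetric group. The involution and commutation relations are automatically respected. So a compatible $\Phi$ exists, uniquely up to a scalar, iff the braid relations hold:
$$t(ij|K)\,t(il|jK)\,t(jl|K)=t(jl|iK)\,t(il|K)\,t(ij|lK).\tag{8}$$

This condition is symmetric in $i,j,l$. If $(M/K)|ijl$ is $U_{1,3}$, it is (F2). If that minor is $U_{2,3}$, it is (F3). Otherwise we may assume that $l$ is a loop or coloop of the minor. The factors whose pair contains $l$ then cancel, leaving $t(ij|K)=t(ij|lK)$. This is (F1) for a dependence and is automatic otherwise. By (3), these cases cover all instances of (F1)–(F3). So a compatible $\Phi$ exists iff (F1)–(F3) hold.

*The correspondence.* Given an admissible $\varphi$, let $\Phi(\pi)$ be its value on the greedy basis of $\pi$, listed in order. This $\Phi$ is compatible with $\sigma_\varphi$. Hence $\sigma_\varphi$ satisfies (F1)–(F3) and determines $\varphi$ up to a scalar.

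Conversely, let $\Phi$ be compatible with $\sigma$. Moving an element of the greedy basis forward past an element outside it has multiplier $1$. So does permuting the elements that follow a complete basis. Thus $\Phi(\pi)$ depends only on the ordered greedy basis, and it defines an alternating function $\varphi$ supported on the bases.

Orderings beginning $B,\,K-B,\,i,\,j,\,A$ show that (6) gives $\sigma(ij|K)$ for every choice of $A$ and $B$. If $Jab$ is not a basis in (7), apply this to $\sigma(ba|J)$ with $A=c$ and with $A=d$. This proves (7), so $\varphi$ is admissible and $\sigma_\varphi=\sigma$.

*The remaining relations.* The four values in (F4) are nonzero exactly when $(M/K)|abcd\cong U_{2,4}$. In that case let $J$ consist of a basis of $K$ and a basis of $M/abcdK$. Then (F4) is (5) divided by $\varphi(Jac)\varphi(Jbd)$. Every instance of (5) with three nonzero terms arises in this way, with $K=J$. ∎

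**The oriented case.** For signs, $\sigma_\varphi$ is Chen's structure, and (F4) says:

> $\sigma(bc|aK)\,\sigma(bc|dK)$ and $\sigma(cd|aK)\,\sigma(cd|bK)$ are not both $-1$.

This rule does not follow from the axioms (OCI1)–(OCI5) of [C, Theorem 6], and it must be added to them. To see this, sign the circuits of $U_{2,4}$ as
$$\pm(+,+,+,0),\quad\pm(+,-,0,+),\quad\pm(+,0,-,-),\quad\pm(0,+,-,+).$$
Put $\sigma(ij|l)=X(i)X(j)$, where $X$ is a signed circuit on $ijl$, and put $\sigma=0$ on all other statements.

The zero set is $[[U_{2,4}]]$, so (OCI1) and (OCI2) hold. Axiom (OCI3) compares nonzero values at nested conditioning sets, and holds trivially. Axioms (OCI4) and (OCI5) are (F2) and (F3). The second holds by construction. For the first, the three signs at $K=\{1\},\{2\},\{3\},\{4\}$ are
$$(+,-,+),\qquad(+,+,-),\qquad(+,-,+),\qquad(-,-,-),$$
and each triple has product $-1$.

However, (F4) fails for $(a,b,c,d)=(1,2,3,4)$ and $K=\emptyset$. Indeed, eliminating the second element between the first two signed circuits would require the signed circuit $(+,0,+,+)$. So $\sigma$ does not come from an oriented matroid.
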